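# Minimizing loops and diffusive behaviour for the generalized Arnold example away from resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaloshin, Zhang and Zhang [KZZ] showed that, for an open set of trigonometric couplings of a rotor and a pendulum, suitable initial measures make the action of the rotor converge to an Itô diffusion stopped near resonances. We give a short self-contained proof. Minimizing the Lagrangian action as Bessi did [Be], we find orbits along which the rotor follows any prescribed non-resonant path of speed at most $c\varepsilon^2$. The diffusive time scale exceeds $\varepsilon^{-2}$ by a logarithm, so every continuous process occurs as a limit. The proof needs no separatrix map, invariant lamination or central limit theorem. It applies to an explicit open set of couplings, and also to almost every coupling.

## 1. The main result

The generalized Arnold example is the Hamiltonian system

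$$
H_\varepsilon(p,q,I,\varphi,t)=\underbrace{\frac{I^2}{2}}_{\text{rotor}}+\underbrace{\frac{p^2}{2}+\cos q-1}_{\text{pendulum}}+\varepsilon P(q,\varphi,t),
$$

with $q,\varphi,t\in\mathbb R/2\pi\mathbb Z$ and $p,I\in\mathbb R$. The coupling belongs to the space $\mathcal P_N$ of real trigonometric polynomials

$$
P=\sum_{|k_1|,|k_2|,|k_3|\le N}p_k\,e^{i(k_1q+k_2\varphi+k_3t)}.
$$

Arnold [Arn] found orbits with a large change of $I$ for $P=(1-\cos q)(\cos\varphi+\cos t)$. Variational constructions of such orbits, with time estimates, were given in [Be, Ber, BBB]. Chirikov [Ch] predicted that $I$ evolves like a diffusion when the initial condition is random. Rigorous results of this kind include [MS] for Gevrey examples, [KZZ] for the present system, and [CG, GKMR] for the restricted three body problem.

### 1.1. Non-resonant domains and the stopped flow

Put $\mathcal N=\{k:p_k\ne0\}$ and $\mathcal N^{(2)}=\mathcal N+\mathcal N$. For $\beta>0$ the non-resonant domain is

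$$
\mathcal D_\beta=\{I:\ |k_2I+k_3|\ge\beta\ \text{ for all }k\in\mathcal N^{(2)}\text{ with }(k_2,k_3)\ne(0,0)\}.
$$

Nothing below changes if $\mathcal N$ is replaced by a larger finite set.

Let $\phi^t$ be the flow on the space of points $X=(p,q,I,\varphi,t)$, and let $\Pi_I$ be the projection to $I$. We write $\widetilde\phi^t$ for the flow stopped when $I$ first reaches $\partial\mathcal D_\beta$. The set of initial conditions and the time scale are

$$
D_\varepsilon(I^*)=\{X:\ p^2+q^2<\varepsilon,\ |I-I^*|<\varepsilon\},\qquad \theta_\varepsilon=\varepsilon^{-2}\log\frac1\varepsilon .
$$

### 1.2. Statement of the Main Result

**Theorem 1.1.** *For every $N\ge1$ there is a nonempty open set of $P\in\mathcal P_N$ for which the following holds for all $\beta,s>0$ and $I^*\in\mathcal D_{2\beta}$.*

*(i) Let $b,\sigma$ be any smooth functions such that the diffusion*

$$
dI_r=b(I_r)\,dr+\sigma(I_r)\,dB_r,\qquad I_0=I^*,
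$$

*does not explode before the first time $\tau$ at which it reaches $\partial\mathcal D_\beta$. For instance, $b$ and $\sigma$ may be any bounded smooth functions. Then there are probability measures $\mu^\varepsilon$ supported in $D_\varepsilon(I^*)$ such that $\Pi_I(\widetilde\phi^{\,s\theta_\varepsilon}_*\mu^\varepsilon)$ converges weakly, as $\varepsilon\to0$, to the law of $I_{\min\{s,\tau\}}$.*

*(ii) More generally, let $(\xi_r)_{0\le r\le s}$ be any process with continuous paths in $\mathcal D_\beta$ and $\xi_0=I^*$. Then there are probability measures $\mu^\varepsilon$ supported in $D_\varepsilon(I^*)$ under which the process $r\mapsto\Pi_I\widetilde\phi^{\,r\theta_\varepsilon}X$ converges to $\xi$ in law on $C[0,s]$.*

The main theorem of [KZZ] is part (i) for one pair $b,\sigma$ depending only on $P$. Part (i) follows from part (ii) with $\xi_r=I_{\min\{r,\tau\}}$. We prove (ii) in three steps.

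1. (**Minimizing loops**) In Section 2 we study minimizers that make one turn of the pendulum in a time of order $1/\varepsilon$. Where two of them are joined, the jump of the momenta is governed by the gradient of the Melnikov potential.

2. (**Shadowing orbits**) In Section 3 we minimize over chains of loops whose junctions are confined to windows around minima of this potential. The minimizer is an orbit, and the position of the windows dictates $I(t)$.

3. (**The initial measure**) In Section 4 we approximate the law of $\xi$ by finitely many Lipschitz paths and put an atom on an orbit shadowing each of them.

Appendix A contains a maximum principle. Appendix B, which is not needed for Theorem 1.1, extends it to almost every $P\in\mathcal P_N$.

### 1.3. Remarks on Theorem 1.1

- The proof in [KZZ] builds a normally hyperbolic lamination for the separatrix map. It then uses the second order expansion from [GKZ] and the limit theorem from [CK]. That route gives information beyond the statement of the theorem: the measure is a Bernoulli measure on the lamination, and $b,\sigma$ are computed from it. Here no lamination is constructed, and the measure is fitted to the desired limit. The conjecture of [KZZ] about Lebesgue measure on all of $D_\varepsilon(I^*)$ is not addressed.

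- The idea of selecting initial conditions to produce a limit chosen in advance is due to Capiński and Gidea [CG]. They obtain every Brownian motion with constant drift and variance in an a priori chaotic setting, using correctly aligned windows with cone conditions.

- Step 2 is Bessi's mechanism [Be]. Bernard [Ber] used it to obtain drift in time $O(\varepsilon^{-2})$, under a condition close to [M] below. In both papers $P$ contains the factor $1-\cos q$.

- Berti, Biasco and Bolle [BBB] treat general trigonometric couplings away from resonances. The matching of momenta and the first order corrector $\chi$ used below appear there. They obtain the optimal drift time with much shorter loops, which require ergodization estimates. We keep Bessi's long loops and control them by one more averaging step (Lemma 2.3). Its small divisors are exactly those excluded in $\mathcal D_\beta$.

- The only property of the time scale that we use is $\varepsilon^2\theta_\varepsilon\to\infty$. No result from the papers just mentioned is used in the proof.

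## 2. Minimizing loops of the generalized Arnold example

We lift the angles to $\mathbb R$, put $x=(\varphi,t)$, and write $\nabla$ for the gradient in $x$. The Lagrangian and the equations of motion are

$$
L=\tfrac12\dot\varphi^2+\tfrac12\dot q^2+1-\cos q-\varepsilon P,\qquad \ddot q=\sin q-\varepsilon P_q,\qquad \ddot\varphi=-\varepsilon P_\varphi,
$$

with $p=\dot q$ and $I=\dot\varphi$. The momentum conjugate to $x$ is $Y=(I,-H_\varepsilon)$, and along solutions $\dot Y=-\varepsilon\nabla P$. On the unperturbed torus $\{p=q=0,\ I=\nu\}$ it equals

$$
y(\nu)=(\nu,-\nu^2/2).
$$

Let $q_0(u)=4\arctan e^u$ be the separatrix, and let $Q(q,x)=P(q,x)-P(0,x)$. The Melnikov potential is

$$
M_\nu(x)=-\int_{\mathbb R}Q(q_0(u),x+u\omega)\,du,\qquad \omega=(\nu,1).
$$

### 2.1. Formula for the jump of the momenta

Fix a compact interval $K\subset\mathcal D_\beta$ and a number $A\ge1$, and put $T=A/\varepsilon$. Consider points $x'=(\varphi',t')$ and $x''=(\varphi'',t'')$ such that

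$$
T/2\le t''-t'\le2T,\qquad \nu:=\frac{\varphi''-\varphi'}{t''-t'}\in K.
$$

A *loop* from $x'$ to $x''$ is a curve $(q,\varphi)$ that minimizes $\int_{t'}^{t''}L\,dt$ among $H^1$ curves going from $(-\pi,\varphi')$ to $(\pi,\varphi'')$. We call $\nu$ its *slope*. A loop solves the equations of motion. We do not need it to be unique.

In Sections 2.1–2.4 the symbols $O$ and $o$ refer to $\varepsilon\to0$. They are uniform over all loops, and may depend on $P$, $K$ and $A$.

**Proposition 2.1.** *For small $\varepsilon$ the following hold.*

*(a) Along a loop of slope $\nu$ we have $I=\nu+O(\varepsilon)$, and $p>0$ at both ends.*

*(b) At some instant of the loop, $(p,q)=O(\varepsilon)$ and $I=\nu+o(\varepsilon)$.*

*(c) Suppose that a loop of slope $\nu^-$ ends at $x$ with momentum $Y^-$, and a loop of slope $\nu^+$ starts at $x$ with momentum $Y^+$. Then*

$$
Y^--Y^+=y(\nu^-)-y(\nu^+)+\varepsilon\nabla M_{\nu^+}(x)+O(\varepsilon|\nu^--\nu^+|)+o(\varepsilon).
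$$

The proof occupies the next three subsections.

### 2.2. The pendulum component

Put $d(t)=\min\{t-t',\,t''-t\}$.

**Lemma 2.2.** *Along a loop, $|q|+|p|=O(e^{-d/2}+\varepsilon)$. Moreover,*

$$
q(t'+u)\to q_0(u)-2\pi,\qquad q(t''-u)\to q_0(-u)
$$

*in $C^1$ on every bounded interval of $u\ge0$. In particular, $p\to2$ at both ends.*

*Proof.* Let $S(q)=2|\sin(q/2)|$. Then $1-\cos q=S^2/2$, $\dot q_0=S(q_0)$ and $|Q|\le CS$. With $\varphi(t)$ held fixed, $q$ minimizes

$$
\int\left(\tfrac12\dot q^2+\tfrac12S^2-\varepsilon Q\right)dt .
$$

Compare it with the curve that equals $q_0(t-t')-2\pi$ on the first third of $[t',t'']$, equals $q_0(t-t'')$ on the last third, and is affine in between. Since $\int_{-\pi}^{\pi}S\,dq=8$, the minimum is at most $8+O(\varepsilon)$.

We have $\varepsilon|Q|\le\frac12\varepsilon^{1/2}S^2+\frac12C^2\varepsilon^{3/2}$, so $\frac12\int(p^2+S^2)\,dt\le8+O(\varepsilon^{1/2})$. Subtracting $\int pS\,dt=8$ gives

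$$
\int_{t'}^{t''}\bigl(\dot q-S(q)\bigr)^2dt=O(\varepsilon^{1/2}).\tag{1}
$$

(This is the classical Bogomolny completion of the square.) As $S$ is Lipschitz, (1) and Gronwall's inequality give the two limits in $C^0$. They hold in $C^1$ because $\ddot q=\sin q+O(\varepsilon)$ converges as well.

The function $G(q)=\int_0^qS$ is strictly increasing, and $\frac{d}{dt}G(q)=pS\ge-(p-S)^2$. Hence (1) gives, for $t\in[t'+1,t''-1]$,

$$
G(q(t'+1))-o(1)\le G(q(t))\le G(q(t''-1))+o(1).
$$

Since $2\pi-q_0(1)=q_0(-1)<2$, it follows that $|q|\le2$ on this interval. There $\ddot q=\lambda(t)q+O(\varepsilon)$ with $\lambda=\sin q/q\ge1/4$, so Lemma A.1 gives the bound on $q$. On the two remaining unit intervals $q$ is bounded. Finally, $|p|\le2\sup|q|+\sup|\ddot q|$ on any unit interval, which gives the bound on $p$. ∎

Put $\ell=2\log(1/\varepsilon)$, and call the time interval $\{d\ge\ell\}$ the *core* of the loop. On the core, $(p,q)=O(\varepsilon)$.

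### 2.3. The rotor component

Let $\partial_\omega=\nu\partial_\varphi+\partial_t$. Along the loop, every smooth function $F(x)$ satisfies

$$
\frac{d}{dt}F=\partial_\omega F+(I-\nu)F_\varphi.\tag{2}
$$

Call a trigonometric polynomial in $x$ *admissible* if it has zero mean, its coefficients are $O(1)$, and its harmonics are pairs $(k_2,k_3)$ with $k\in\mathcal N\cup\mathcal N^{(2)}$. Since $2\mathcal N\subset\mathcal N^{(2)}$, these harmonics satisfy $|k_2\nu+k_3|\ge\beta/2$. So an admissible polynomial equals $\partial_\omega\Phi$ with $\Phi$ admissible.

Adding a constant to $H_\varepsilon$ does not affect Proposition 2.1, so we may assume that $P(0,\cdot)$ has zero mean. Define the admissible polynomial $\chi=\chi_\nu$ and the function $J(t)$ by

$$
\partial_\omega\chi=P(0,\cdot),\qquad J=I-\nu+\varepsilon\chi_\varphi(x).
$$

**Lemma 2.3.** *We have $I-\nu=O(\varepsilon)$ on the whole loop, $I-\nu=o(\varepsilon)$ at some point of the core, and $J=o(\varepsilon)$ on the whole core.*

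*Proof.* By (2),

$$
\dot J=\varepsilon\chi_{\varphi\varphi}J+R,\qquad R=-\varepsilon Q_\varphi-\varepsilon^2\chi_\varphi\chi_{\varphi\varphi}.
$$

Since $\varepsilon T=A$, Gronwall's inequality gives, for any subinterval $\Delta$ of $[t',t'']$ and any $t_0\in\Delta$,

$$
\sup_\Delta|J|=O\Bigl(|J(t_0)|+\sup_{t\in\Delta}\Bigl|\int_{t_0}^tR\,\Bigr|\Bigr).\tag{3}
$$

*First order.* By the mean value theorem, $I(t_0)=\nu$ for some $t_0$, and then $J(t_0)=O(\varepsilon)$. Lemma 2.2 gives $\int|q|\,dt=O(1)$, so $\int|R|\,dt=O(\varepsilon)$. By (3), both $J$ and $I-\nu$ are $O(\varepsilon)$ on the whole loop.

If $F=\partial_\omega\Phi$ is admissible, (2) now gives $F=\frac{d}{dt}\Phi+O(\varepsilon)$. Therefore

$$
\int_\Delta F(x(t))\,dt=O(1)\quad\text{for every subinterval }\Delta.\tag{4}
$$

The integral of $I-\nu$ over the loop is zero, so its integral over the core is $O(\varepsilon\ell)$. By (4) with $F=\chi_\varphi$, the same holds for $J$. Hence each of $I-\nu$ and $J$ is $O(\varepsilon^2\ell)$ at some point of the core.

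*Second order.* By (3), it remains to show that $\int_\Delta R\,dt=O(\varepsilon^2)$ for every subinterval $\Delta$ of the core. Put

$$
f=P_q(0,\cdot),\qquad g=(1-\partial_\omega^2)^{-1}f,\qquad \rho=q-\varepsilon g(x).
$$

The polynomial $g$ has the same harmonics as $f$, and its definition involves no small divisors. On the core,

$$
\ddot q=q-\varepsilon f+O(\varepsilon^2),\qquad \frac{d^2}{dt^2}g=\partial_\omega^2g+O(\varepsilon).
$$

Thus $\ddot\rho=\rho+O(\varepsilon^2)$. Also $\rho=O(\varepsilon)$ at the ends of the core, so Lemma A.1 gives $\int_{\rm core}|\rho|\,dt=O(\varepsilon)$.

Since $Q_\varphi=qf_\varphi+O(q^2)$, on the core we have

$$
R=-\varepsilon^2F+O(\varepsilon|\rho|+\varepsilon^3),\qquad F=gf_\varphi+\chi_\varphi\chi_{\varphi\varphi}.
$$

The harmonics of $F$ come from $\mathcal N^{(2)}$. Its mean is zero, because substituting $f=g-\partial_\omega^2g$ gives

$$
F=\tfrac12\partial_\varphi\bigl(g^2+(\partial_\omega g)^2+\chi_\varphi^2\bigr)-\partial_\omega\bigl(g\,\partial_\omega g_\varphi\bigr).
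$$

So $F$ is admissible, and (4) yields $\int_\Delta R\,dt=O(\varepsilon^2)$. ∎

### 2.4. Proof of Proposition 2.1

Parts (a) and (b) are contained in Lemmas 2.2 and 2.3. For (c), put

$$
Z=Y-y(\nu)+\varepsilon\nabla\chi_\nu(x).
$$

On the core,

$$
H_\varepsilon=\tfrac12I^2+\varepsilon\,\partial_\omega\chi+O(\varepsilon^2)=\tfrac12\nu^2+\nu J+\varepsilon\chi_t+O(\varepsilon^2),
$$

so $Z=(J,-\nu J)+O(\varepsilon^2)=o(\varepsilon)$ there. On the whole loop, (2) gives

$$
\dot Z=-\varepsilon\nabla Q(q,x)+O(\varepsilon^2).
$$

Integrate this over the two end intervals of length $\ell$. On them $\nabla Q=O(e^{-d/2})$ by Lemma 2.2. For bounded $d$, the pendulum converges to the separatrix, while $\dot x=\omega+O(\varepsilon)$. Hence

$$
\begin{aligned}
Z(t'')&=-\varepsilon\int_{-\infty}^0\nabla Q(q_0(u),x''+u\omega)\,du+o(\varepsilon),\\
Z(t')&=\ \ \,\varepsilon\int_0^{\infty}\nabla Q(q_0(u),x'+u\omega)\,du+o(\varepsilon).
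\end{aligned}
$$

Apply the first formula to the incoming loop and the second to the outgoing loop, and subtract. Both integrals and $\nabla\chi_\nu$ are Lipschitz in $\nu\in K$, so we obtain (c). ∎

### 2.5. Properties of the Melnikov potential

The only assumption that we need on $P$ is the following.

**[M]** For every $\nu\in\mathbb R$ there are a line $\{\varphi=\varphi_1\}$ and a line $\{t=t_1\}$ that contain no global minimum point of $M_\nu$.

**Lemma 2.4.** *Condition [M] holds on a neighbourhood in $\mathcal P_N$ of*

$$
P_*=\sin^{2N}(q/2)\,(\cos\varphi+\cos t).
$$

For $N=1$ this is Arnold's coupling, up to a factor $2$.

*Proof.* Euler's beta integral (substitute $e^{2u}$) and Stirling's formula give, for $n\ge1$ and $\nu\in\mathbb R$,

$$
m_n(\nu):=\int_{\mathbb R}\frac{e^{i\nu u}\,du}{\cosh^nu}=\frac{2^{n-1}}{\Gamma(n)}\Bigl|\Gamma\Bigl(\frac{n+i\nu}2\Bigr)\Bigr|^2\asymp(1+|\nu|)^{n-1}e^{-\pi|\nu|/2}.
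$$

Write $m=m_{2N}$, a positive bounded function. Since $\sin(q_0/2)=1/\cosh u$, the potential of $P_*$ is $-m(\nu)\cos\varphi-m(1)\cos t$.

A trigonometric polynomial in $q$ of degree at most $N$ that vanishes at $0$ is a linear combination of

$$
\sin^{2j}(q/2)\quad\text{and}\quad\sin q\,\sin^{2j-2}(q/2),\qquad1\le j\le N.
$$

On the separatrix these become $\cosh^{-2j}u$ and $\frac{2}{2j-1}\frac{d}{du}\cosh^{1-2j}u$. The Fourier transforms of all of them are $O(m)$. So the coefficient of $e^{i(k_2\varphi+k_3t)}$ in $M_\nu$ is $O\bigl(\|P\|\,m(k_2\nu+k_3)\bigr)$. If $k_2\ne0$, this is $O(\|P\|\,m(\nu))$, because

$$
|\nu|-N\le|k_2\nu+k_3|\le N(1+|\nu|).
$$

All constants here depend only on $N$.

Apply these bounds to $P-P_*$, and put $\eta=\|P-P_*\|$. Uniformly in $\nu,\varphi,t$, the potential of $P$ satisfies

$$
M_\nu(\pi,t)-M_\nu(0,t)=(2+O(\eta))\,m(\nu),\qquad M_\nu(\varphi,\pi)-M_\nu(\varphi,0)=2m(1)+O(\eta).
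$$

For small $\eta$ both differences are positive, so [M] holds with $\varphi_1=t_1=\pi$. ∎

## 3. Construction of windows and existence of shadowing orbits

### 3.1. A theorem on existence of shadowing orbits

**Theorem 3.1.** *Let $P$ satisfy [M], and let $K\subset\mathcal D_\beta$ be a compact interval. There are $c,C,\varepsilon_0>0$ with the following property. For $0<\varepsilon<\varepsilon_0$, any $\Theta>0$ and any $c\varepsilon^2$-Lipschitz function $\gamma:[0,\Theta]\to K$, there is $X\in D_\varepsilon(\gamma(0))$ such that*

$$
|\Pi_I\phi^tX-\gamma(t)|\le C\varepsilon\qquad\text{for }0\le t\le\Theta.
$$

### 3.2. Construction of windows

**Lemma 3.2.** *Under the assumptions of Theorem 3.1 there is $\kappa>0$ with the following property. For each $\nu\in K$ there is a nonempty compact set $W(\nu)\subset\mathbb R^2$, contained in a translate of $[0,2\pi]^2$, such that each $x\in\partial W(\nu)$ admits a unit vector $w$ with*

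$$
w\cdot\nabla M_\nu(x)\le-\kappa,\qquad x+\lambda w\in W(\nu)\ \text{ for all small }\lambda>0.
$$

*Proof.* Fix $\nu_0\in K$, and take the square $\Sigma=[\varphi_1,\varphi_1+2\pi]\times[t_1,t_1+2\pi]$ given by [M]. Then $\min_\Sigma M_{\nu_0}<\min_{\partial\Sigma}M_{\nu_0}$. By Sard's theorem there is a regular value $a$ strictly between these numbers. Put

$$
W=\{x\in\Sigma:\ M_{\nu_0}(x)\le a\},\qquad w=-\nabla M_{\nu_0}/|\nabla M_{\nu_0}|.
$$

The set $W$ lies in the interior of $\Sigma$, so $M_{\nu_0}=a$ on $\partial W$. The same $W$ and $w$ work for all $\nu$ near $\nu_0$, with $\kappa=\frac12\min_{\partial W}|\nabla M_{\nu_0}|$. Finitely many such neighbourhoods cover $K$. ∎

### 3.3. Proof of Theorem 3.1

**Placing the windows.** Put $T=A/\varepsilon$ and $c=A^{-2}$, where $A$ is chosen below. Then $\gamma$ is $T^{-2}$-Lipschitz. Extend it continuously to $\mathbb R$ by constants, and take an integer $n$ with $(n-1)T\ge\Theta$.

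For $-1\le i\le n$ put $I_i=\gamma(iT)$. Let $W_i$ be a translate of $W(I_i)$ by a vector of $2\pi\mathbb Z^2$, all of whose points lie within distance $2\pi\sqrt2<9$ of

$$
\Bigl(\int_0^{iT}\gamma\,dt,\ iT\Bigr).
$$

We have $|\gamma-I_i|\le1/T$ on $[iT,(i+1)T]$. So any points $x_i=(\varphi_i,t_i)\in W_i$ satisfy

$$
|t_{i+1}-t_i-T|\le18,\qquad|\varphi_{i+1}-\varphi_i-I_iT|\le19.
$$

For $T\ge36$, the slopes $\nu_i=(\varphi_{i+1}-\varphi_i)/(t_{i+1}-t_i)$ therefore obey

$$
|\nu_i-I_i|\le\frac{C_0\varepsilon}{A},\qquad|\nu_{i-1}-\nu_i|\le|y(\nu_{i-1})-y(\nu_i)|\le\frac{C_0\varepsilon}{A},\tag{5}
$$

where $C_0$ depends only on $K$. Now fix $A=\max\{1,\,2C_0,\,2C_0/\kappa\}$. For small $\varepsilon$ all slopes lie in a fixed compact interval $K'\subset\mathcal D_{\beta/2}$. We use Proposition 2.1 with $K'$ and this $A$.

**Minimization.** Fix $x_{-1}\in W_{-1}$ and $x_n\in W_n$. Minimize $\int_{t_{-1}}^{t_n}L\,dt$ over all choices of $x_i\in W_i$, $0\le i<n$, and all $H^1$ curves with

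$$
q(t_i)=(2i+1)\pi,\qquad\varphi(t_i)=\varphi_i\qquad(-1\le i\le n).
$$

A minimizing sequence is bounded in $H^1$, and the windows are compact. Along a subsequence the points $x_i$ converge, and the curves converge weakly and uniformly. The limit satisfies the constraints and is a minimizer by lower semicontinuity. Each of its pieces over $[t_i,t_{i+1}]$ minimizes with fixed ends. So it is a loop of slope $\nu_i$, up to a shift of $q$ by a multiple of $2\pi$.

**The minimizer is an orbit.** Let $0\le i<n$, and let $Y^-$ and $Y^+$ be the left and right values of $Y$ at $t_i$. Move $x_i$ to $x_i+\lambda w$, and deform the two adjacent loops smoothly, keeping $q=(2i+1)\pi$ at the junction and the other ends fixed. The first variation of the action along a solution is the boundary term $[\,p\,\delta q+I\,\delta\varphi-H_\varepsilon\,\delta t\,]$. Hence the action changes by

$$
\lambda\,w\cdot(Y^--Y^+)+o(\lambda)\qquad\text{as }\lambda\to0.\tag{6}
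$$

By Proposition 2.1(c) and (5), for small $\varepsilon$,

$$
|Y^--Y^+-\varepsilon\nabla M_{I_i}(x_i)|\le\kappa\varepsilon/2+o(\varepsilon)<\kappa\varepsilon.
$$

If $x_i$ were on $\partial W_i$, the vector $w$ of Lemma 3.2 would give an allowed variation with (6) negative. So $x_i$ is an interior point, every $w$ is allowed, and (6) forces $Y^-=Y^+$.

Thus $I$ and $H_\varepsilon$ are continuous at $t_i$, and hence so is $p^2$. Since $p>0$ on both sides, $p$ is continuous too. The minimizer therefore solves the equations of motion on all of $[t_{-1},t_n]$. By Proposition 2.1(a) and (5), it satisfies $I(t)=\gamma(t)+O(\varepsilon)$.

**The initial point.** Let $t_*$ be the instant of the first loop given by Proposition 2.1(b), and let $X$ be the state at that instant. By (5), $|\nu_{-1}-\gamma(0)|\le\varepsilon/2$. So $X\in D_\varepsilon(\gamma(0))$ for small $\varepsilon$. Finally, $t_*+\Theta\le t_n$ and $|t_*|\le2T$, so for $0\le t\le\Theta$,

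$$
\Pi_I\phi^tX=\gamma(t_*+t)+O(\varepsilon)=\gamma(t)+O(\varepsilon).
$$

Each estimate involved at most two loops, so $C$ and $\varepsilon_0$ are independent of $\Theta$ and $\gamma$. ∎

## 4. Derivation of the diffusion limit

We prove Theorem 1.1(ii) for every $P$ satisfying [M]. By Lemma 2.4, these $P$ include a nonempty open set.

Let $\mathcal I$ be the component of $\mathcal D_\beta$ containing $I^*$. It is a closed interval, possibly unbounded. Since $I^*\in\mathcal D_{2\beta}$, the point $I^*$ lies in its interior. Let $E\subset C[0,s]$ be the set of paths in $\mathcal I$ starting at $I^*$. Let $E_0\subset E$ consist of the Lipschitz paths with values in the interior of $\mathcal I$. Then $E_0$ is dense in $E$: contract a path slightly towards $I^*$, and interpolate it piecewise linearly.

Denote by $\Gamma_\varepsilon(X)\in C[0,s]$ the path $r\mapsto\Pi_I\widetilde\phi^{\,r\theta_\varepsilon}X$.

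Take $\zeta\in E_0$. The function $\gamma(t)=\zeta(t/\theta_\varepsilon)$ has Lipschitz constant

$$
\frac{\operatorname{Lip}(\zeta)}{\log(1/\varepsilon)}\,\varepsilon^2=o(\varepsilon^2).
$$

For small $\varepsilon$, Theorem 3.1 with $K=\zeta([0,s])$ gives a point $X_\varepsilon(\zeta)\in D_\varepsilon(I^*)$ whose action stays within $O(\varepsilon)$ of $\gamma$ up to time $s\theta_\varepsilon$. Since $K$ lies in the interior of $\mathcal I$, this orbit is not stopped. Hence

$$
\Gamma_\varepsilon(X_\varepsilon(\zeta))\to\zeta\quad\text{uniformly, as }\varepsilon\to0.\tag{7}
$$

We use two standard facts about a separable metric space [Pa, Chapter II, §6]. Weak convergence of probability measures on it is given by a metric, which we denote by $\operatorname{dist}$. Finite convex combinations of Dirac masses at points of a given dense subset are dense for this metric.

The law $\mathbf P$ of $\xi$ is carried by $E$. So for each $j\ge1$ there is a finite convex combination

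$$
\mathbf P_j=\sum_la_{jl}\,\delta_{\zeta_{jl}},\qquad\zeta_{jl}\in E_0,\qquad\operatorname{dist}(\mathbf P_j,\mathbf P)<1/j.
$$

Put $\mu_j^\varepsilon=\sum_la_{jl}\,\delta_{X_\varepsilon(\zeta_{jl})}$. By (7), there is a strictly decreasing sequence $\varepsilon_j\to0$ such that, for $\varepsilon\le\varepsilon_j$, this measure is defined and

$$
\operatorname{dist}\bigl((\Gamma_\varepsilon)_*\mu^\varepsilon_j,\ \mathbf P_j\bigr)<1/j.
$$

Set $\mu^\varepsilon=\mu^\varepsilon_j$ for $\varepsilon_{j+1}<\varepsilon\le\varepsilon_j$. Then $\mu^\varepsilon$ is supported in $D_\varepsilon(I^*)$, and $(\Gamma_\varepsilon)_*\mu^\varepsilon\to\mathbf P$ weakly. This proves Theorem 1.1. ∎

**Remark 4.1.** The set $D_\varepsilon(I^*)$ is open, and for each $\varepsilon$ only a finite time interval matters. Spreading each atom over a small enough ball therefore makes $\mu^\varepsilon$ absolutely continuous without changing the limit.

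## Appendix A. A maximum principle

**Lemma A.1.** *Suppose that $|\ddot v-\lambda(t)v|\le\delta$ on $[t_1,t_2]$, where $\lambda\ge1/4$, and that $|v(t_1)|,|v(t_2)|\le V$. Then*

$$
|v(t)|\le4\delta+V\bigl(e^{-(t-t_1)/2}+e^{-(t_2-t)/2}\bigr).
$$

*Proof.* The right side $h$ satisfies $\ddot h=h/4-\delta\le\lambda h-\delta$. So each of the functions $z=h\pm v$ satisfies $\ddot z\le\lambda z$ and is nonnegative at both ends. At a negative minimum we would have $\ddot z\ge0>\lambda z$, which is impossible. ∎

## Appendix B. Condition [M] for almost every coupling

The following dimension count is in the spirit of the genericity argument in [CY].

**Proposition B.1.** *Lebesgue almost every $P\in\mathcal P_N$ satisfies [M], and hence the conclusions of Theorem 1.1.*

*Proof.* Every line $\{\varphi=\text{const}\}$ contains a global minimum point of $M_\nu$ exactly when $v_\nu(\varphi)=\min_tM_\nu(\varphi,t)$ is constant. Let $\mathcal B$ be the set of $P$ for which this happens for some $\nu$. It is the projection of a closed subset of $\mathcal P_N\times\mathbb R$, so it is measurable.

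Fix $P$. For $z\in\mathbb C$, adding $\sin^{2N}(q/2)\operatorname{Re}(ze^{i\varphi})$ to $P$ replaces $v_\nu$ by $v_\nu-m(\nu)\operatorname{Re}(ze^{i\varphi})$. This function can be constant only if

$$
z=\frac1{\pi m(\nu)}\int_0^{2\pi}v_\nu(\varphi)e^{-i\varphi}\,d\varphi.
$$

The right side is locally Lipschitz in $\nu\in\mathbb R$, so its image has zero area in $\mathbb C$. By Fubini's theorem, $\mathcal B$ is a null set. The lines $\{t=\text{const}\}$ are treated in the same way, with $e^{it}$ and $m(1)$ in place of $e^{i\varphi}$ and $m(\nu)$. ∎
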